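\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\HH}{\mathscr H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z[q,q^{-1}]}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title{Hook Specht modules and their elementary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, Gram matrices, polytabloids, exterior powers.}

\begin{document}
\maketitle

\section{Introduction and main results}

To each partition $\lambda$ of $n$, Dipper and James~\cite{DJ} attach a
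Specht module $S(\lambda)$ for the Iwahori--Hecke algebra of the symmetric
group, together with a bilinear form. The dimensions of the simple modules
are the non--zero ranks of the specializations of the Gram matrices
$G(\lambda)$ of these forms. A diagonal form of $G(\lambda)$ over $\ZZ$
displays all of its ranks at once, but it need not exist, since $\ZZ$ is
not a principal ideal domain.

K\"unzer and Mathas~\cite[\S6]{KM} proved that it does exist for a hook
$\lambda=(n-k,1^k)$, and that the elementary divisors are $[k]_q^!$, taken
$\binom{n-2}{k}$ times, and $[k]_q^![n]_q$, taken $\binom{n-2}{k-1}$ times.
The case $q=1$ had been treated by K\"unzer and Nebe~\cite{KN}. The proof
in~\cite{KM} moves $S(\lambda)$ into a signed permutation module, compares
two forms by means of irreducibility over $\Q(q)$, and then reaches a
triangular matrix through a series of calculations in the Hecke algebra.

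The purpose of this note is to give a short proof of that theorem
(Proposition~\ref{hooks}). We rescale the usual basis of the permutation
module by powers of $q$ and observe that, for a hook, $S(\lambda)$ is then
spanned by the \emph{ordinary} polytabloids, whose coefficients are
$\pm1$. The Hecke algebra plays no further role. The module is the $k$th
exterior power of a lattice of rank $n-1$, the form is $[k]_q^!$ times a
determinant, and it only remains to write down two bases of that lattice.

Exterior powers are a classical model for the hook representations of the
symmetric group; see~\cite{DH} for the integral theory. For Hecke algebras
they go back to Curtis, Iwahori and Kilmoyer~\cite{CIK}, and the weighted
form in section~\ref{SecHook} is, up to normalization, the familiar one on
the Burau module~\cite{DG}. Working with two different bases is an idea
of~\cite{KN,KM}. What we add is the direct identification of the
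Dipper--James lattice and its form in Lemmas~\ref{span} and~\ref{wedge}.

The other main result of~\cite{KM} says that $G(\lambda)$ is diagonalizable
precisely when $G(\lambda')$ is, where $\lambda'$ is the conjugate of an
arbitrary partition $\lambda$, and that corresponding diagonal entries
multiply to the product of the quantum hook lengths. We give a shorter
proof of this as well (Proposition~\ref{conjugates}). It is not used for
hooks, and neither proof relies on any result of~\cite{KM} or~\cite{KN}.

\section{The Hecke algebra and tabloids}

Our conventions are those of~\cite{DJ,KM}. Let $q$ be a unit in a
commutative domain~$R$, the main case being $R=\ZZ$. To avoid trivialities
let $n\ge2$. Put $[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q^!=[1]_q\cdots[m]_q$.

The symmetric group $\Sym_n$ acts on the right. It has Coxeter generators
$r_i=(i,i+1)$ and length function $\ell$. Its Hecke algebra $\HH$ is
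generated over $R$ by $T_1,\dots,T_{n-1}$, subject to the braid relations
and $(T_i-q)(T_i+1)=0$, and has the usual basis $\{T_w\mid w\in\Sym_n\}$.
For a partition $\lambda$ of $n$, with Young subgroup $\Sym_\lambda$, set
\[
x_\lambda=\sum_{w\in\Sym_\lambda}T_w,\qquad
y_\lambda=\sum_{w\in\Sym_\lambda}(-q)^{-\ell(w)}T_w,\qquad
M(\lambda)=x_\lambda\HH .
\]

Let $\ft^\lambda$ and $\ft_\lambda$ be the $\lambda$--tableaux in which
$1,\dots,n$ are entered in order along the rows and down the columns,
respectively. For any $\lambda$--tableau $\ft$ define $d(\ft)\in\Sym_n$ by
$\ft=\ft^\lambda d(\ft)$, write $\ft'$ for the transpose of $\ft$, and let
\[
\inv(\ft)=\#\{\,(a,b)\mid a<b\text{ and $a$ lies in a lower row of $\ft$
than $b$}\,\}.
\]
If $\ft$ is row standard then $\inv(\ft)=\ell(d(\ft))$.

The elements $x_\lambda T_{d(\ft)}$, with $\ft$ row standard, are a basis
of $M(\lambda)$. By \cite[\S3]{DJ},
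\[
x_\lambda T_{d(\ft)}T_i=
\begin{cases}
q\,x_\lambda T_{d(\ft)},&\text{if $i$ and $i+1$ share a row of $\ft$},\\
x_\lambda T_{d(\ft r_i)},&\text{if $i$ is higher than $i+1$},\\
q\,x_\lambda T_{d(\ft r_i)}+(q-1)x_\lambda T_{d(\ft)},
   &\text{if $i$ is lower than $i+1$}.
\end{cases}
\]
The form $\ip{\ }{\ }$ on $M(\lambda)$ is defined by declaring this basis
orthogonal, with
$\ip{x_\lambda T_{d(\ft)}}{x_\lambda T_{d(\ft)}}=q^{\inv(\ft)}$.

We now rescale. For $\ft$ row standard define the {\sf tabloid}
\[
\{\ft\}=q^{-\inv(\ft)}x_\lambda T_{d(\ft)},
\]
and extend the notation to all tableaux by ignoring the order within rows.
The distinct tabloids are an orthogonal basis of $M(\lambda)$, with
\begin{equation}\label{norm}
\ip{\{\ft\}}{\{\ft\}}=q^{-\inv(\ft)},
\end{equation}
and the action becomes
\begin{equation}\label{action}
\{\ft\}T_i=
\begin{cases}
q\{\ft r_i\},&\text{if $i$ is not lower than $i+1$ in $\ft$},\\
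\{\ft r_i\}+(q-1)\{\ft\},&\text{if $i$ is not higher than $i+1$ in $\ft$}.
\end{cases}
\end{equation}
The point is that both lines are valid when $i$ and $i+1$ share a row.

\section{Specht modules and Gram matrices}

Put $w_\lambda=d(\ft_\lambda)$ and
$z_\lambda=x_\lambda T_{w_\lambda}y_{\lambda'}$. The {\sf Specht module} is
$S(\lambda)=z_\lambda\HH$. The elements $v_\ft=z_\lambda T_{d(\ft')}$, with
$\ft$ a standard $\lambda$--tableau, form an $R$--basis of it
\cite[Theorem~5.6]{DJ}, and $G(\lambda)$ denotes the matrix
$\big(\ip{v_\fs}{v_\ft}\big)$.

A square matrix $G$ over $R$ is {\sf diagonalizable} if
$PGQ=\diag(d_1,\dots,d_m)$ for some $P$ and $Q$ invertible over $R$. If one
can arrange that $d_1\mid d_2\mid\dots\mid d_m$ then $G$ is
{\sf divisibly diagonalizable}, with {\sf elementary divisors} $d_i$. These
are unique up to units, since $d_1\cdots d_j$ generates the ideal of
$j\times j$ minors. Thus, to diagonalize $G(\lambda)$ is to find two bases
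of $S(\lambda)$ whose matrix of mutual inner products is diagonal.

Let $C_\ft$ be the column stabilizer of a tableau $\ft$. Exactly as for the
symmetric group~\cite{J}, define the {\sf polytabloid}
\[
p_\ft=\sum_{\sigma\in C_\ft}\sgn(\sigma)\{\ft\sigma\}.
\]
The linear map $\{\fs\}\mapsto\{\fs r_i\}$ sends $p_\ft$ to $p_{\ft r_i}$.

\begin{Lemma}\label{generator}
For every partition $\lambda$ we have
$z_\lambda=q^{\ell(w_\lambda)}p_{\ft_\lambda}$.
\end{Lemma}

\begin{proof}
Let $\sigma\in\Sym_{\lambda'}=C_{\ft_\lambda}$. Applying $\sigma$ to
$\ft_\lambda$ does not change the relative order of the entries at two
nodes in different columns, and it creates $\ell(\sigma)$ inversions within
the columns. So $\ft_\lambda\sigma$ is row standard and
$\ell(w_\lambda\sigma)=\ell(w_\lambda)+\ell(\sigma)$. Hence
$(-q)^{-\ell(\sigma)}x_\lambda T_{w_\lambda}T_\sigma
=q^{\ell(w_\lambda)}\sgn(\sigma)\{\ft_\lambda\sigma\}$. Now sum over
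$\sigma$.
\end{proof}

\section{Elementary divisors for hooks}\label{SecHook}

In this section $\lambda=(n-k,1^k)$, where $0\le k<n$.

\begin{Lemma}\label{span}
The module $S(\lambda)$ is the $R$--span of the polytabloids $p_\ft$, where
$\ft$ runs over all $\lambda$--tableaux.
\end{Lemma}

\begin{proof}
A number outside the first column of $\ft$ lies in the top row of every
tabloid occurring in $p_\ft$. So \eqref{action} gives the first two cases
of the formula
\[
p_\ft T_i=
\begin{cases}
q\,p_{\ft r_i},&\text{if $i$ is not in the first column of $\ft$},\\
p_{\ft r_i}+(q-1)p_\ft,&\text{if $i+1$ is not in the first column of $\ft$},\\
p_{\ft r_i},&\text{if both are in the first column of $\ft$}.
\end{cases}
\]
In the third case $r_i\in C_\ft$, so $p_\ft$ is a signed sum of differences
$\{\fs\}-\{\fs r_i\}$ with $i$ higher than $i+1$ in $\fs$. By
\eqref{action}, $T_i$ negates each of these, whence
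$p_\ft T_i=-p_\ft=p_{\ft r_i}$.

The formula shows that the span of the polytabloids is an
$\HH$--submodule, and that any submodule containing $p_\ft$ contains every
$p_{\ft r_i}$. The span is therefore generated by any one polytabloid, and
Lemma~\ref{generator} finishes the proof.
\end{proof}

Let $V$ be the free $R$--module with basis $e_1,\dots,e_n$, and give it the
symmetric bilinear form $(e_a,e_b)=\delta_{ab}\,q^{a-n}$. Let $U$ be the
submodule of vectors with coordinate sum zero. As $V=U\oplus Re_1$, we may
regard $\bigwedge^kU$ as a submodule of $\bigwedge^kV$.

For distinct $a_1,\dots,a_k$, write $m(a_1,\dots,a_k)$ for the tabloid with
$a_j$ in row $j+1$. Define an $R$--linear map
$\iota\colon\bigwedge^kV\to M(\lambda)$ by
\[
\iota(e_{a_1}\wedge\dots\wedge e_{a_k})
=\sum_{\sigma\in\Sym_k}\sgn(\sigma)\,m(a_{1\sigma},\dots,a_{k\sigma}).
\]
Different sets $\{a_1,\dots,a_k\}$ involve disjoint sets of tabloids, so
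$\iota$ is injective.

\begin{Lemma}\label{wedge}
We have $S(\lambda)=\iota(\bigwedge^kU)$. Moreover, for all $u_i,u_j'\in V$,
\[
\ip{\iota(u_1\wedge\dots\wedge u_k)}{\iota(u_1'\wedge\dots\wedge u_k')}
=[k]_q^!\,\det\big((u_i,u_j')\big)_{1\le i,j\le k}.
\]
\end{Lemma}

\begin{proof}
Let $\ft$ have first column $a_0,a_1,\dots,a_k$, read downwards. Grouping
the terms of $p_\ft$ according to which $a_j$ is moved to the top row, we
find
\[
p_\ft=\sum_{j=0}^k(-1)^j
\iota(e_{a_0}\wedge\dots\wedge\widehat{e_{a_j}}\wedge\dots\wedge e_{a_k})
=\iota\big((e_{a_1}-e_{a_0})\wedge\dots\wedge(e_{a_k}-e_{a_0})\big).
\]
The wedge products on the right lie in $\bigwedge^kU$, and those with
$a_0=1$ already span it. So the first claim follows from Lemma~\ref{span}.

Both sides of the second claim are multilinear and alternating in the
$u_i$, and also in the $u_j'$. We may therefore take $u_i=e_{a_i}$ and
$u_j'=e_{b_j}$ for increasing sequences $a$ and $b$. If $a\ne b$ then both
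sides vanish. To treat $a=b$, let $c$ be a rearrangement of $a$. In
$m(c_1,\dots,c_k)$, the $n-c_j$ numbers larger than $c_j$ all lie above it,
except for those among $c_{j+1},\dots,c_k$. So, by \eqref{norm}, the inner
product of this tabloid with itself is
\[
q^{\#\{(j,l)\,\mid\,j<l,\ c_j<c_l\}}\prod_{j=1}^kq^{a_j-n}.
\]
Summing over the $k!$ rearrangements gives $[k]_q^!\prod_jq^{a_j-n}$, as
required.
\end{proof}

This leaves only the form on $U$ to be diagonalized.

\begin{Lemma}\label{bases}
There are bases $f_2,\dots,f_n$ and $g_2,\dots,g_n$ of $U$ such that
$\big((f_a,g_b)\big)=\diag(1,\dots,1,[n]_q)$.
\end{Lemma}

\begin{proof}
Let $\rho=\sum_aq^{n-a}e_a$. This vector has coordinate sum $[n]_q$. Also
$(\rho,e_a)=1$ for all $a$, so $\rho$ is orthogonal to $U$. Put
\begin{align*}
f_a&=e_a-e_1,& g_a&=q^{n-a}(e_a-e_n)\qquad(1<a<n),\\
f_n&=\rho-[n]_qe_1,& g_n&=[n]_qe_n-\rho.
\end{align*}
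Since $f_n=\sum_{a>1}q^{n-a}(e_a-e_1)$ involves $e_n-e_1$ with a unit
coefficient, the $f_a$ are a basis of $U$. Since
$g_n=-\sum_{a<n}q^{n-a}(e_a-e_n)$ involves $e_1-e_n$ with a unit
coefficient, so are the $g_a$. For $1<a,b<n$ we have
$(f_a,g_b)=\delta_{ab}$ and
\[
(f_n,g_b)=-[n]_q(e_1,g_b)=0,\qquad (f_a,g_n)=[n]_q(f_a,e_n)=0.
\]
Finally, $(f_n,g_n)=[n]_q(f_n,e_n)=[n]_q$.
\end{proof}

The hook theorem follows at once.

\begin{Proposition}\label{hooks}
Let $\lambda=(n-k,1^k)$ with $0\le k<n$. Then $G(\lambda)$ is divisibly
diagonalizable over $R$, and in particular over $\ZZ$. Its elementary
divisors are $[k]_q^!$, with multiplicity $\binom{n-2}{k}$, and
$[k]_q^![n]_q$, with multiplicity $\binom{n-2}{k-1}$.
\end{Proposition}

\begin{proof}
For $A=\{a_1<\dots<a_k\}\subseteq\{2,\dots,n\}$ put
\[
f_A=\iota(f_{a_1}\wedge\dots\wedge f_{a_k}),\qquad
g_A=\iota(g_{a_1}\wedge\dots\wedge g_{a_k}).
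\]
By Lemmas~\ref{wedge} and~\ref{bases}, $\{f_A\}$ and $\{g_A\}$ are bases of
$S(\lambda)$, and $\ip{f_A}{g_B}$ is $[k]_q^!$ times the $(A,B)$--minor of
$\diag(1,\dots,1,[n]_q)$. That is,
\[
\ip{f_A}{g_B}=
\begin{cases}
[k]_q^!,&\text{if $A=B$ and $n\notin A$},\\
[k]_q^![n]_q,&\text{if $A=B$ and $n\in A$},\\
0,&\text{if $A\ne B$}.
\end{cases}
\]
There are $\binom{n-2}{k}$ sets $A$ of the first kind and
$\binom{n-2}{k-1}$ of the second.
\end{proof}

The last display also describes the quotient $D(\lambda)$ of $S(\lambda)$
by the radical of its form.

\begin{Corollary}
Let $R$ be a field in which $[k]_q^!\ne0$ and $[n]_q=0$. Then the $f_A$
with $n\in A$ are a basis of the radical of the form on $S(\lambda)$, and
the images of the remaining $f_A$ are a basis of $D(\lambda)$.
\end{Corollary}

\section{Gram matrices of conjugate partitions}

Now let $R=\ZZ$ and let $\lambda$ be any partition of $n$. Write
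$h_\lambda(q)=\prod[h]_q$, where $h$ runs over the $n$ hook lengths of
$\lambda$, and $\alpha(\lambda)=\sum_i(i-1)\lambda_i$. We keep the plan of
\cite[\S5]{KM}, which is to compose two maps with matrices $G(\lambda)$ and
$G(\lambda')$ and obtain a scalar; for $q=1$ compare~\cite{F,KN}. However,
the trace form on $\HH$ shows directly that both maps are left
multiplications. This makes the submodule theorem and Murphy's
idempotents~\cite{Mu} unnecessary.

Abbreviate $x=x_\lambda$, $y=y_{\lambda'}$, $w=w_\lambda$ and
$z=z_\lambda$. Let $*$ be the anti--automorphism of $\HH$ fixing each
$T_i$; it fixes $x$ and $y$. We use three standard facts from
\cite[\S4]{DJ}. First, $\ip{mh}{m'}=\ip{m}{m'h^*}$ for $m,m'\in M(\lambda)$
and $h\in\HH$. Second,
\begin{equation}\label{rankone}
x\HH y=Rz.
\end{equation}
Third, over $\Q(q)$ the algebra $\HH$ is split semisimple, and the Specht
modules are its distinct simple modules. We call their characters
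$\chi_\lambda$.

Let $\tau(h)$ be the coefficient of the identity when $h\in\HH$ is written
in the basis $\{T_u\}$. Then $\tau(T_uT_v^*)=\delta_{uv}q^{\ell(u)}$
\cite[\S8.1]{GP}, so the bilinear form $\tau(hh')$ is symmetric and
non--degenerate. As $\ip{m}{x}=\tau(m)$ for $m\in M(\lambda)$, we have
\begin{equation}\label{trace}
\ip{m}{xh}=\tau(mh^*)\qquad\text{for $m\in M(\lambda)$ and $h\in\HH$}.
\end{equation}

The next lemma is the classical formula for the Schur elements in
type~$A$; see~\cite{GP}. It serves only to evaluate our scalar, and we
recall how it follows from the theory of symmetric functions.

\begin{Lemma}\label{weights}
We have $\tau=\sum_\lambda q^{\alpha(\lambda)}h_\lambda(q)^{-1}\chi_\lambda$.
\end{Lemma}

\begin{proof}
Being a trace, $\tau=\sum_\lambda a_\lambda\chi_\lambda$ for some
$a_\lambda\in\Q(q)$. For a partition $\mu$ of $n$ put
$[\mu]^!=\prod_i[\mu_i]_q^!$. Then $x_\mu/[\mu]^!$ is idempotent, so
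$\chi_\lambda(x_\mu)/[\mu]^!$ is an integer. Setting $q=1$, Young's rule
\cite[\S14]{J} identifies it as the Kostka number $K_{\lambda\mu}$. Since
$\tau(x_\mu)=1$ we get $\sum_\lambda K_{\lambda\mu}a_\lambda=1/[\mu]^!$, a
unitriangular system for the $a_\lambda$. The Schur functions satisfy
$\sum_\lambda K_{\lambda\mu}s_\lambda=\prod_is_{(\mu_i)}$ and
$(1-q)^{|\nu|}s_\nu(1,q,q^2,\dots)=q^{\alpha(\nu)}/h_\nu(q)$
\cite[Corollaries~7.12.4 and~7.21.3]{St}. So the solution is
$a_\lambda=q^{\alpha(\lambda)}/h_\lambda(q)$.
\end{proof}

Left multiplication by $yT_w^*$ is a surjection
\[
\theta_\lambda\colon M(\lambda)\longrightarrow z^*\HH;\qquad xh\longmapsto z^*h.
\]

\begin{Lemma}\label{theta}
The $R$--module $z^*\HH$ is free, and in suitable bases the restriction
$\theta_\lambda\colon S(\lambda)\to z^*\HH$ has matrix $G(\lambda)$.
\end{Lemma}

\begin{proof}
Define $\delta\colon M(\lambda)\to\Hom_R(S(\lambda),R)$ by
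$m\mapsto\ip{m}{-}$. Its restriction to $S(\lambda)$ has matrix
$G(\lambda)$, so it suffices to show that $\delta$ is onto and has the same
kernel as $\theta_\lambda$. The kernels agree because, by \eqref{trace},
\[
\ip{m}{zh}=\tau(mh^*yT_w^*)=\tau\big(\theta_\lambda(m)h^*\big)
\qquad\text{for all $h\in\HH$}.
\]

Let $\fs$ and $\ft$ be standard. Then $d(\ft)d(\ft')^{-1}=w$, and the
lengths add: indeed $\inv(\ft)+\inv(\ft')$ counts the pairs of nodes of
which one is strictly south--west of the other, so it is the same for $\ft$
as for $\ft_\lambda$. If $\ell(d(\fs))\le\ell(d(\ft))$ then
$T_{d(\fs)}T_{d(\ft')}^*$ is therefore a product of at most $\ell(w)$
generators. It equals $T_w$ if $\fs=\ft$, and does not involve $T_w$
otherwise. By the proof of Lemma~\ref{generator}, $z$ is $T_w$ plus a
combination of $T_u$ with $\ell(u)>\ell(w)$. So, for such $\fs$ and $\ft$,
\[
\ip{v_\ft}{xT_{d(\fs)}}=\tau\big(z\,(T_{d(\fs)}T_{d(\ft')}^*)^*\big)
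=\delta_{\fs\ft}\,q^{\ell(w)}.
\]
The matrix $\big(\ip{v_\ft}{xT_{d(\fs)}}\big)$ is thus triangular with
units on its diagonal, and $\delta$ is onto.
\end{proof}

\begin{Proposition}\label{conjugates}
Let $\lambda$ be a partition of $n$ and let $N$ be the rank of $S(\lambda)$.
\begin{enumerate}
\item We have $G(\lambda)\,A\,G(\lambda')\,B=h_\lambda(q)I_N$ for some
$A,B\in\mathrm{GL}_N(\ZZ)$.
\item A diagonal matrix $D$ is a diagonal form of $G(\lambda)$ exactly when
$h_\lambda(q)D^{-1}$ is a diagonal form of $G(\lambda')$.
\item If either of $G(\lambda)$ and $G(\lambda')$ is divisibly
diagonalizable, with elementary divisors $d_1,\dots,d_N$, then so is the
other, with elementary divisors $h_\lambda(q)/d_N,\dots,h_\lambda(q)/d_1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\#$ be the automorphism of $\HH$ with $T_i^\#=q-1-T_i$; it commutes
with~$*$. Comparing coefficients shows that, in the Hecke algebra of
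$\Sym_\mu$, the elements on which all generators act as $q$ form $Rx_\mu$,
and those on which they act as $-1$ form $Ry_\mu$. So $\#$ interchanges
$Rx_\mu$ and $Ry_\mu$. By \eqref{rankone} it therefore maps
$Rz_{\lambda'}=x_{\lambda'}\HH y_\lambda$ onto $y\HH x=Rz^*$, and hence
$Rz_{\lambda'}^*$ onto $Rz$. Up to a unit, then, $\#$ transforms
$\theta_{\lambda'}$ into the map $yh\mapsto zh$, which is left
multiplication by $xT_w$. By Lemma~\ref{theta} for $\lambda$ and for
$\lambda'$, the left multiplications
\[
z\HH\xrightarrow{\ yT_w^*\ }z^*\HH\xrightarrow{\ xT_w\ }z\HH
\]
have matrices $G(\lambda)$ and $G(\lambda')$, each in its own pair of bases.

The composite is left multiplication by $E=zT_w^*$. By \eqref{rankone},
$Ez=cz$ for some $c\in R$, so the composite is the scalar $c$, and
$E^2=cE$. Over $\Q(q)$ the right ideal $E\HH=S(\lambda)$ is simple, so $E$
acts with rank one on $S(\lambda)$ and as zero on the other simple modules.
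Thus $\chi_\lambda(E)=c$, and Lemma~\ref{weights} gives
\[
q^{\ell(w)}=\tau(E)=c\,q^{\alpha(\lambda)}h_\lambda(q)^{-1}.
\]
So $c$ is a unit multiple of $h_\lambda(q)$, which proves (1).

If $G(\lambda)=PDQ$ with $P$ and $Q$ invertible, then (1) gives
$QA\,G(\lambda')\,BP=h_\lambda(q)D^{-1}$. As
$h_{\lambda'}(q)=h_\lambda(q)$, the roles of $\lambda$ and $\lambda'$ can
be exchanged, and (2) follows. So does (3), because
$d\mapsto h_\lambda(q)/d$ reverses divisibility.
\end{proof}

\end{document}
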